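\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kb}{\overline{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAB}{Theorem AB}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corC}{Corollary C}

\title{On Hilbert's irreducibility theorem for tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12E25, 11D61; Secondary 11D45, 14G05}
\keywords{Hilbert irreducibility, algebraic tori, specialization, determinant method}

\begin{document}

\begin{abstract}
Let $f(t_1,\dots,t_r,X)$ be a polynomial over a number field satisfying Zannier's pull-back condition, and let $a_1,\dots,a_r$ be non-zero elements of that field, none of them a root of unity. Bary-Soroker, Garzoni and Matei showed, assuming the Generalized Riemann Hypothesis, that $f(a_1^{n_1},\dots,a_r^{n_r},X)$ is irreducible for almost all $n\in\Z^r$. We prove this unconditionally, and we bound the number of exceptions with $|n|\le N$. The bound is $O(N^{r-1/2})$ in general, $O(N^{r-1}\log N)$ for rational $a_i$, and $O(N^{r-1})$, which is best possible, for pairwise coprime integers. We also obtain a power saving for every finitely generated Zariski dense subgroup of $\Gm^k(\Q)$. The main tool is a determinant method on annuli.
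\end{abstract}

\maketitle

\section{Introduction}

\subsection{Specializing at powers.}
Let $K$ be a number field and let $f\in K[t_1,\dots,t_r,X]$ be irreducible, of positive degree in $X$. By the quantitative form of Hilbert's theorem, $f(n_1,\dots,n_r,X)$ is irreducible for almost all $n\in\Z^r$. In the multiplicative analogue one fixes $a_1,\dots,a_r\in K^\times$, none a root of unity, and specializes $t=(t_1,\dots,t_r)$ to
$$a^n=(a_1^{n_1},\dots,a_r^{n_r}).$$
The example $X^2-t_1$ shows that a further hypothesis is needed. The right one is the \emph{pull-back condition} of \cite{Za10}:
\begin{equation}\tag{PB}
f(t_1^m,\dots,t_r^m,X)\text{ is irreducible in }\Kb(t)[X]\text{ for every }m\ge1 .
\end{equation}
Write $|n|=\max_i|n_i|$. Let $E(N)$ be the number of $n\in\Z^r$ with $|n|\le N$ for which $f(a^n,X)$ is not irreducible over $K$.

\begin{problem}\label{pb}
If $f$ satisfies {\rm (PB)}, is $E(N)=o(N^r)$? If so, how large can $E(N)$ be?
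\end{problem}

For $r=1$, D\`ebes \cite{De92} deduced from Siegel's theorem that $E(N)$ is bounded. In higher dimension, the method of Zannier \cite{Za10}, which continues \cite{Za00,FZ07}, gives irreducibility for a positive proportion of the $n$. Bary-Soroker, Garzoni and Matei \cite{BGM} proved $E(N)=o(N^r)$ under the Generalized Riemann Hypothesis, which they use to find primes modulo which all the $a_i$ have large order. Our first result needs no such hypothesis.

\begin{thmA}
Assume that $f$ satisfies {\rm (PB)}. For $N\ge2$ we have
\begin{itemize}
\item[(a)] $E(N)\ll N^{r-1/2}$;
\item[(b)] $E(N)\ll N^{r-1}\log N$ if $a_1,\dots,a_r$ are rational numbers;
\item[(c)] $E(N)\ll N^{r-1}$ if $a_1,\dots,a_r$ are pairwise coprime rational integers.
\end{itemize}
The implied constants depend on $K$, $f$ and the $a_i$.
\end{thmA}

For instance, $f(2^n,3^m,X)$ is reducible for only $O(N)$ pairs $(n,m)\in[-N,N]^2$. The exponent $r-1$ cannot be lowered. Indeed, for $r\ge2$ the polynomial $X^2-t_1^2-t_2+a_2$ satisfies (PB) and becomes reducible whenever $n_2=1$. So (c) is optimal, and (b) is optimal up to the logarithm.

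\subsection{Other finitely generated groups.}
Zannier's setting is that of a Zariski dense subgroup of a torus, and the same question arises there. Let $h$ be the absolute logarithmic Weil height, and put $h(x)=\sum_i h(x_i)$ for a tuple $x$. If $\Gamma\subset(K^\times)^k$ is finitely generated of rank $r$, the set
$$\Gamma(N)=\{x\in\Gamma: h(x)\le N\}$$
has $\asymp N^r$ elements.

\begin{thmB}
Let $f\in K[t_1,\dots,t_k,X]$ satisfy {\rm (PB)}, and let $\Gamma\subset(K^\times)^k$ be finitely generated of rank $r$. The number of $x\in\Gamma(N)$ for which $f(x,X)$ is not irreducible over $K$ is
\begin{itemize}
\item[(a)] $O(N^{r-s^2/(s+1)})$ if $\Gamma=\Gamma_1\times\dots\times\Gamma_k$, where each $\Gamma_i\subset K^\times$ has rank at least $s\ge1$;
\item[(b)] $O(N^{r-1/(k+1)})$ if $\Gamma$ is Zariski dense and some embedding $K\hookrightarrow\C$ sends it into $(\R^\times)^k$.
\end{itemize}
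\end{thmB}

Part (a) applies to all the $S$-integral points of $\Gm^k$. Part (b) applies to every finitely generated Zariski dense subgroup of $\Gm^k(\Q)$, including those of rank less than $k$, which the conditional theorem of \cite{BGM} does not cover. We do not treat groups that are neither products nor real, and we do not claim that the exponents in Theorem B are optimal.

\subsection{Diophantine results.}\label{ss:dioph}
Let $t=(t_1,\dots,t_k)$ and
$$\Omega=\bigcup_{m\ge1}\Kb(t_1^{1/m},\dots,t_k^{1/m}).$$
This is a Galois extension of $K(t)$, and (PB) says that $f$ is irreducible over $\Omega$. We call $P\in K[t^{\pm1}][Y]$ \emph{admissible} if it is monic of positive degree in $Y$, has non-zero discriminant, and has no root in $\Omega$. It is \emph{of type $(d,b)$} if $\deg_YP=d$ and all exponents of the $t_i$ in $P$ lie in $[-b,b]$. We write $h(P)$ for the largest height of a coefficient of $P$.

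For a place $v$ of $K$, let $\C_v$ be the completion of an algebraic closure of $K_v$, and set
$$\mathcal A_v(w)=\{z\in(\C_v^\times)^k:\ -w\le\log|z_i|_v\le w\text{ for all }i\}.$$

\begin{thmC}
Fix $K,k,d,b$ and a place $v$ of $K$. If $v$ is finite, assume that $k=1$. Put $e=d!$. There are constants $c,C>0$ with the following property. Let $C\le w\le H$. Let $P$ be admissible of type $(d,b)$ with $h(P)\le H$, and assume that its discriminant has no zero in $\mathcal A_v(w)$. Then some non-zero Laurent polynomial, with all exponents in $[-CH/w,CH/w]$, vanishes on the set
$$\{x\in(K^\times)^k:\ h(x)\le cw,\ \ P(x_1^e,\dots,x_k^e,Y)\text{ has a root in }K\}.$$
\end{thmC}

For curves this gives a bound that is sublinear in the logarithmic height of the equation.

\begin{corC}
Let $\Gamma\subset K^\times$ be finitely generated of rank $s\ge1$. Let $P\in K[T^{\pm1}][Y]$ be admissible of type $(d,b)$, with $h(P)\le H$ and $H\ge1$. For $N\ge2$, the number of $x\in\Gamma(N)$ such that $P(x,Y)$ has a root in $K$ is
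$$\ll H^{s/(s+1)}+\log N,$$
where the implied constant depends only on $K,\Gamma,d,b$.
\end{corC}

Theorem C belongs to the determinant method of Bombieri--Pila \cite{BP89} and Heath-Brown \cite{HB02}, which was applied to the classical Hilbert theorem in \cite{SZ95,Wa05}. The use of expansions of algebraic functions at one place to prove irreducibility goes back to Runge's method and to the work of Sprind\v zuk \cite{Sp83} and D\`ebes \cite{De86}.

The closest results on tori are those of Corvaja and Zannier \cite{CZ98,CZ05}, who combine such expansions with the Subspace Theorem. They prove finiteness or Zariski non-density in regions where one monomial dominates by a fixed power of the exponential height, that is, where $w\asymp H$. There, their conclusions are stronger than ours. The rate in Problem \ref{pb}, however, is decided near the boundaries of these regions, and we need $w$ as small as $\sqrt H$. To reach the exponent $r-1$ we also vary the place $v$, and the direction in which we slice the torus, from one region to another.

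In \S\ref{s2} we state two counting results for roots, Theorems \ref{t1} and \ref{t2}. We deduce from them a statement on Galois groups, Theorem AB, which contains Theorems A and B. Theorem C and Corollary C are proved in \S\ref{s3}, and Theorems \ref{t1} and \ref{t2} in \S\ref{s4}. The logical order is
$$\text{Th.\ C}\ \Longrightarrow\ \text{Cor.\ C}\ \Longrightarrow\ \text{Th.\ \ref{t1}, \ref{t2}}\ \Longrightarrow\ \text{Th.\ AB}\ \Longrightarrow\ \text{Th.\ A, B},$$
with Theorem C also used directly in the second step.

\section{Two counting results and their applications}\label{s2}

\subsection{Statements.}
Throughout, $N\ge2$, and implied constants are independent of $N$.

\begin{theorem}\label{t1}
Let $P$ be admissible. In cases {\rm (a)} and {\rm (b)} of Theorem B, the number of $x\in\Gamma(N)$ such that $P(x,Y)$ has a root in $K$ is $O(N^{r-s^2/(s+1)})$ and $O(N^{r-1/(k+1)})$ respectively.
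\end{theorem}

\begin{theorem}\label{t2}
Let $P\in K[t_1^{\pm1},\dots,t_r^{\pm1}][Y]$ be admissible and let $a_1,\dots,a_r\in\Q\smallsetminus\{0,\pm1\}$. The number of $n\in\Z^r$ with $|n|\le N$ such that $P(a^n,Y)$ has a root in $K$ is $O(N^{r-1}\log N)$. It is $O(N^{r-1})$ if the $a_i$ are pairwise coprime integers.
\end{theorem}

We will also need two standard bounds for zeros.

\begin{lemma}\label{zeros}
{\rm (a)} In case {\rm (a)} of Theorem B, a fixed non-zero Laurent polynomial has $O(N^{r-s})$ zeros in $\Gamma(N)$.

{\rm (b)} Let $F(n)=\sum_{i=1}^Mc_i\exp\langle\lambda_i,n\rangle$, with $M\ge1$, $c_i\in\C^\times$ and distinct $\lambda_i\in\R^r$. In a product of $r$ sets of at most $W$ real numbers each, $F$ has at most $rMW^{r-1}$ zeros.

{\rm (c)} In case {\rm (b)} of Theorem B, a fixed non-zero Laurent polynomial has $O(N^{r-1})$ zeros in $\Gamma(N)$.
\end{lemma}

\begin{proof}
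(a) Expand in the last variable and choose a non-zero coefficient. Its zeros are bounded by induction on $k$. Where it does not vanish, $O(1)$ values remain for the last variable.

(b) For $r=1$, apply Rolle's theorem to the real or the imaginary part of $F$. For $r>1$, group the terms according to the last coordinate of $\lambda_i$ and argue as in (a).

(c) The squares in $\Gamma$ form a subgroup of finite index with positive coordinates. It is free and Zariski dense. On each of its cosets, in terms of a basis, the polynomial is a sum as in (b). The frequencies are distinct by Zariski density.
\end{proof}

\subsection{A common form of Theorems A and B.}
Let $f\in K[t,X]$ be separable in $X$. Let $G$ be its Galois group over $K(t)$ and $G_\infty$ its Galois group over $\Omega$, a normal subgroup of $G$. Suppose that neither the leading coefficient nor the discriminant of $f$ vanishes at $x\in(K^\times)^k$. Then the Galois group of $f(x,X)$ over $K$, with its action on the roots, is identified with a decomposition group $G_x\subset G$. We call $x$ \emph{good} if these non-vanishing conditions hold and $G_x\supset G_\infty$.

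\begin{thmAB}
For every $f$ separable in $X$, the bounds of Theorems A and B hold for the number of points that are not good.
\end{thmAB}

\subsection{Proof of Theorem AB assuming Theorems \ref{t1} and \ref{t2}.}
For each subgroup $G'\subset G$ that does not contain $G_\infty$, choose a primitive element $\theta_{G'}$ of its fixed field, integral over $K[t]$. Then $\theta_{G'}\notin\Omega$. Since $\Omega/K(t)$ is normal, the minimal polynomial $P_{G'}$ of $\theta_{G'}$ over $K(t)$ is admissible.

If $G_x=G'$, then $\theta_{G'}$ lies in the decomposition field, so its residue is a root of $P_{G'}(x,Y)$ in $K$. Hence a point that is not good is either a zero of a fixed non-zero polynomial, or a point at which one of finitely many admissible polynomials has a root in $K$. We conclude by Lemma \ref{zeros} and Theorems \ref{t1} and \ref{t2}. The situation of Theorem A(a) is that of Theorem B(a) with $\Gamma_i=a_i^{\Z}$ and $s=1$, because $h(a^n)\asymp|n|$. \qed

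\subsection{Proof of Theorems A and B.}
Under (PB), the group $G_\infty$ is transitive on the roots of $f$. So $f(x,X)$ is irreducible over $K$ at every good point $x$. \qed

\section{Proof of Theorem C and Corollary C}\label{s3}

\subsection{Heights and Laurent expansions.}
Put $\rho=[K:\Q]$. Each $|\cdot|_v$ extends a usual absolute value of $\Q$, and we set $\rho_v=[K_v:\Q_v]/\rho\in[1/\rho,1]$. For $z\in K^\times$,
$$\sum_v\rho_v\log|z|_v=0,\qquad h(z)=\sum_v\rho_v\log\max(1,|z|_v),\qquad \bigl|\log|z|_v\bigr|\le\rho\,h(z).$$
For $m\in\Z^k$ we write $t^m=\prod t_i^{m_i}$ and $\|m\|=\sum|m_i|$. For the integer $e=d!$ we write $t^e=(t_1^e,\dots,t_k^e)$.

At finite places we use the following theorem of L\"utkebohmert \cite[\S2]{Lu93}; see also \cite[\S2.4]{Ra05}.

\begin{theorem}\label{lut}
For each prime $p$ and each $d\ge1$ there is $\kappa=\kappa(p,d)\in\log|\C_p^\times|$, $\kappa\ge0$, with the following property. Let $w>\kappa$ lie in $\log|\C_p^\times|$. Every finite \'etale cover of degree $d$ of the annulus $-w\le\log|T|_p\le w$ over $\C_p$ restricts, over the annulus $-(w-\kappa)\le\log|T|_p\le w-\kappa$, to a disjoint union of Kummer covers $Z^m=T$.
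\end{theorem}

Until the end of \S\ref{ss:C}, all constants depend only on $K,v,k,d,b$.

\begin{lemma}\label{laurent}
Let $P,w,H$ be as in Theorem C, with $C$ large enough, and put $w'=w/(2e)$. Then
$$P(t^e,Y)=\prod_{i=1}^d(Y-\varphi_i(t)),$$
where the $\varphi_i$ are Laurent series over $\C_v$ converging on $\mathcal A_v(w')$. If $\varphi=\sum_{j\in\Z^k}c_jt^j$ is one of them, then
\begin{equation}\label{cauchy}
|c_j|_v\le\exp(C_1H-w'\|j\|).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be archimedean. The equation $P=0$ defines an unramified covering of degree $d$ of the interior of $\mathcal A_v(w)$. Its monodromy is a homomorphism $\Z^k\to S_d$, which is trivial on $e\Z^k$. So the pull-back under $t\mapsto t^e$ is trivial. The roots of $P(t^e,Y)$ are therefore holomorphic on the interior of $\mathcal A_v(w/e)$, and have Laurent expansions there.

Let $v$ be finite, so that $k=1$. For $w$ large, Theorem \ref{lut} shows that over an annulus slightly larger than $\mathcal A_v(w/2)$ the cover $P=0$ is a union of Kummer covers. Their degrees divide $e$, so again the pull-back is trivial.

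In both cases the coefficients of the monic polynomial $P(t^e,Y)$ are at most $\exp O(H+w)=\exp O(H)$ on these domains. The same is then true of its roots, and \eqref{cauchy} is Cauchy's inequality.
\end{proof}

\subsection{Proof of Theorem C.}\label{ss:C}
Put $\eta=\rho cw$, and take $c\le1$ so small that $\eta\le w'/2$. Take $C$ so large that $w'\ge4$. A point $x$ with $h(x)\le cw$ lies in $\mathcal A_v(\eta)$. So the set in the theorem is the union of the $d$ sets
$$\Sigma_\varphi=\{x\in(K^\times)^k:\ h(x)\le cw,\ \varphi(x)\in K\},\qquad\varphi\in\{\varphi_1,\dots,\varphi_d\}.$$
Fix $\varphi$. For $x\in\Sigma_\varphi$, the number $\varphi(x)$ is a root of $P(x^e,Y)$, and hence $h(\varphi(x))\le C_2H$.

Let $D$ be a positive multiple of $4$, let $B=\{1,\dots,D\}^k$, and let $L=D^k$. Consider the matrix with $2L$ columns whose rows are
$$\bigl((x^m)_{m\in B},\ (\varphi(x)x^m)_{m\in B}\bigr),\qquad x\in\Sigma_\varphi .$$
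We will show that, for suitable $D$, every minor $\delta\in K$ of order $2L$ vanishes.

\subsubsection{The estimate at $v$.}
Insert the series of $\varphi$ in each of the last $L$ columns. By multilinearity,
$$\delta=\sum_{(j_m)_{m\in B}}\Bigl(\prod_{m\in B}c_{j_m}\Bigr)\det\bigl((x^m)_{m\in B},(x^{m+j_m})_{m\in B}\bigr),$$
where each $j_m$ runs over $\Z^k$. If some $m+j_m$ lies in $B$, the determinant on the right has two equal columns. So only the terms with $m+j_m\notin B$ for all $m$ remain.

There are $2^{-k}L$ points $m$ with all coordinates in $(D/4,3D/4]$. For each of them we must have $\|j_m\|\ge D/4$. In the remaining terms, therefore,
$$J:=\sum_{m\in B}\|j_m\|\ge2^{-k-2}LD.$$
By \eqref{cauchy} and the bound $|x^m|_v\le\exp(\eta\|m\|)$, such a term has absolute value at most
$$(2L)!\,\exp\bigl(C_1HL-w'J+\eta(2kLD+J)\bigr)\le(2L)!\,\exp\bigl(C_1HL+2k\eta LD-w'J/2\bigr).$$
We use one half of $w'J/2$ for the saving and the other half to sum the series. Since $\sum_{j\in\Z^k}\exp(-w'\|j\|/4)\le3^k$, we obtain
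\begin{equation}\label{atv}
|\delta|_v\le(2L)!\;3^{kL}\exp\bigl(C_1HL+2k\eta LD-2^{-k-4}w'LD\bigr).
\end{equation}

\subsubsection{The other places.}
At any place $v'$, the entries of the row $x$ are bounded by
$$\max(1,|\varphi(x)|_{v'})\prod_i\max(1,|x_i|_{v'})^D .$$
Here $\varphi(x)$ is regarded as an element of $K$. Multiplying over the rows and summing over the places, we find that if $\delta\ne0$ then
\begin{equation}\label{away}
\sum_{v'\ne v}\rho_{v'}\log|\delta|_{v'}\le\log(2L)!+2L\,(C_2H+Dcw).
\end{equation}

\subsubsection{Conclusion.}
Assume $\delta\neq0$. Combine \eqref{atv} and \eqref{away} with the product formula and divide by $LD$. As $\log(2L)!\le2L\log(2D^k)=O(LD)$, we get
$$w\le C_3\,(cw+H/D+1),$$
with $C_3$ independent of $c$ and $D$. Now take $c\le1/(4C_3)$ and $C\ge4C_3$, and let $D$ be the least multiple of $4$ with $D\ge4C_3H/w$. The inequality then fails. So the matrix has rank less than $2L$, and $D=O(H/w)$ because $w\le H$.

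There are thus $A_0,A_1\in K[t]$, not both zero and of degree at most $D$ in each variable, such that $A_0(x)+\varphi(x)A_1(x)=0$ on $\Sigma_\varphi$. Write $P=\sum_{i=0}^dp_i(t)Y^i$ and set
$$Q_\varphi=\sum_{i=0}^dp_i(t^e)(-A_0)^iA_1^{d-i}.$$
For $x\in\Sigma_\varphi$ we have $Q_\varphi(x)=A_1(x)^dP(x^e,\varphi(x))=0$. If $A_1=0$, then $Q_\varphi=(-A_0)^d\ne0$. If $A_1\ne0$, then $Q_\varphi=A_1^dP(t^e,-A_0/A_1)$, which is non-zero because $P$ has no root in $\Omega$. The product of the $d$ polynomials $Q_\varphi$ has exponents $O(H/w)$. Enlarging $C$ finishes the proof. \qed

\subsection{Proof of Corollary C.}
Enlarging $K$, we may assume that every element of $\Gamma$ is an $e$-th power in $K$. The logarithmic embedding of $\Gamma$ has finite kernel and discrete image. So there are places $v_1,\dots,v_s$ such that
$$\ell(x)=(\log|x|_{v_1},\dots,\log|x|_{v_s})$$
maps $\Gamma$ onto a lattice of $\R^s$, with finite kernel. Moreover $h(x)\asymp|\ell(x)|$ on $\Gamma$, where $|\cdot|$ is the maximum norm.

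Let $\Delta$ be the discriminant of $P$. Let $Z_i\subset\R$ consist of $0$ and of the numbers $\log|\beta|_{v_i}$, where $\beta$ runs over the non-zero roots of $\Delta$ in $\C_{v_i}$. The set $Z=Z_1\times\dots\times Z_s$ has $O(1)$ points, all of norm $O(H)$. Let $w(x)$ be the distance from $\ell(x)$ to $Z$. Since $0\in Z$, we have $w(x)\ll N$ on $\Gamma(N)$.

Let $W$ exceed a large constant, and let $x_0\in\Gamma$ satisfy $W\le w(x_0)<2W$. For some $i$, the number $\log|x_0|_{v_i}$ is at distance at least $W$ from $Z_i$. The polynomial $P(x_0T,Y)$ is admissible of height $O(H+W)$, and its discriminant has no zero in $\mathcal A_{v_i}(W/2)$. Apply Theorem C to it, at $e$-th roots of the quotients $x/x_0$. For a constant $c'>0$, we find only $O(1+H/W)$ elements $x\in\Gamma$ such that $|\ell(x)-\ell(x_0)|\le c'W$ and $P(x,Y)$ has a root in $K$.

The points with $W\le w(x)<2W$ are covered by $O(1)$ such balls. Let $W_0$ be a large constant times $H^{1/(s+1)}$. There are $O(W_0^s)$ points with $w(x)<W_0$. Summing over $W=2^jW_0\ll N$, we get a total of
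$$O(W_0^s+H/W_0+\log N)=O(H^{s/(s+1)}+\log N).$$
This proves the corollary. \qed

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}

We call a point $x$ \emph{exceptional} if $P(x,Y)$ has a root in $K$, and we use the same word for its vector of exponents. The monic irreducible factors of an admissible polynomial are admissible. So we may assume $P$ irreducible whenever this is convenient. We may also enlarge $K$.

\subsection{Slices and dominant terms.}\label{ss:prel}
Write $t'=(t_2,\dots,t_k)$ and $x'=(x_2,\dots,x_k)$.

\begin{lemma}\label{slice}
Let $k\ge2$, and let $P$ be irreducible and admissible of type $(d,b)$. Put $e=d!$. One of the following holds.
\begin{itemize}
\item[(i)] There is a non-zero $Q\in\Kb[t']$ such that $P(T,x',Y)$ is admissible whenever $Q(x')\ne0$.
\item[(ii)] There are a non-zero $Q\in K[t]$ and an admissible $P'\in K[t'^{\pm1}][Y]$ such that, for every exceptional $x\in(K^\times)^k$ with $Q(x)\neq0$, the polynomial $P'(x',Y)$ has a root in $K(\mu_e,x_1^{1/e})$.
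\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $P(T,x',Y)$ has a root in some $\Kb(T^{1/m})$. This root generates a field $\Kb(T^{1/m'})$ with $m'\le d$, and it is integral over $\Kb[T^{\pm1}]$. Comparing extreme terms in the equation shows that it has the form $\sum_{|j|\le be}c_jT^{j/e}$. By Chevalley's theorem, the $x'$ for which a root of this form exists make up a constructible set. If this set is not Zariski dense, then (i) holds; we include in $Q$ a factor that keeps the discriminant non-zero.

Otherwise the set contains the generic point. Then $P$ has a root $y=\sum c_jt_1^{j/e}$ with all $c_j$ algebraic over $K(t')$. As $y\notin\Omega$, some $c_j$ is not in $\Omega$. An automorphism of $\overline{K(t')}(t_1^{1/e})$ over $K(t',t_1^{1/e})$ that fixes $y$ also fixes $c_j$. Hence $c_j\in K(t',t_1^{1/e},y)$.

Multiply $c_j$ by a non-zero element of $K[t']$ to get an element $\theta$ integral over $K[t']$. Its minimal polynomial $P'$ over $K(t')$ is admissible. For some non-zero $Q\in K[t]$ we have $Q\theta\in K[t^{\pm1}][t_1^{1/e},y]$. Since $P$ is irreducible, a root of $P(x,Y)$ in $K$ defines a homomorphism $K[t^{\pm1}][y]\to K$ sending $t$ to $x$. Extend it, with values in $\Kb$, to the integral elements $t_1^{1/e}$ and $\theta$. If $Q(x)\ne0$, the image of $\theta$ is the root required in (ii).
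\end{proof}

Let $\Delta=\sum_m\delta_mt^m$ be the discriminant of $P$. Fix a finite set $\mathcal E\subset\Z^k\smallsetminus\{0\}$ containing the standard basis $\varepsilon_1,\dots,\varepsilon_k$ and all non-zero differences of exponents of $\Delta$. We will check the hypothesis of Theorem C by means of the following remark.
\begin{itemize}
\item[$(*)$] Consider a Laurent polynomial in $k$ variables with exponents in $[-b',b']$. Suppose that one coefficient exceeds all the others, in $v$-adic absolute value, by a factor $\exp W$. If $W$ is large in terms of $k$ and $b'$, the polynomial has no zero in $\mathcal A_v(W/(4kb'))$.
\end{itemize}
Indeed, on that set the corresponding term still exceeds each other term by a factor $\exp(W/2)$.

\subsection{Proof of Theorem \ref{t1}.}

\subsubsection{Products.}
We use induction on $k$, for all $K$ at once. The case $k=1$ follows from Corollary C. Let $k\ge2$, let $P$ be irreducible, and let $s_1\ge s$ be the rank of $\Gamma_1$. Apply Lemma \ref{slice}. By Lemma \ref{zeros}(a), we may ignore the zeros of $Q$.

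In case (i) there are $O(N^{r-s_1})$ choices for $x'$. For each of them, $P(T,x',Y)$ has height $O(N)$, so Corollary C leaves $O(N^{s_1/(s_1+1)})$ choices for $x_1$. The total is $O(N^{r-s_1^2/(s_1+1)})$. This suffices, since $s^2/(s+1)$ increases with $s$.

In case (ii), all the fields $K(\mu_e,x_1^{1/e})$ with $x_1\in\Gamma_1$ lie in one number field. The induction hypothesis for $P'$ over that field leaves $O(N^{r-s_1-s^2/(s+1)})$ choices for $x'$. There are $O(N^{s_1})$ choices for $x_1$.

\subsubsection{Real groups.}
Regard $K$ as a subfield of $\C$ through the given embedding, and let $v$ be the corresponding place. Treat each coset $x_0\Gamma^2$ of the subgroup of squares separately, replacing $P$ by $P(x_0t,Y)$. We may thus assume that $\Gamma$ has positive coordinates, with basis $\gamma_1,\dots,\gamma_r$. For $n\in\R^r$ put $\gamma^n=\prod\gamma_i^{n_i}\in\R_{>0}^k$. Enlarge $K$ so that $\gamma^{n/e}\in K^k$ for all $n\in\Z^r$. We must count the exceptional $n$ with $|n|\ll N$.

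For $m\in\Z^k$ let $\lambda_m(n)=\log\bigl((\gamma^n)^m\bigr)$. By Zariski density, these linear forms are pairwise distinct. Put $w(n)=\min_{m\in\mathcal E}|\lambda_m(n)|$, which is $O(N)$.

Let $W\ge W_0:=N^{k/(k+1)}$, with $N$ large, and suppose that $w(n)\ge W$. By $(*)$, Theorem C applies to $P(\gamma^nt,Y)$ with $w\asymp W$ and $H\asymp N$. It gives a constant $c'>0$ and a non-zero Laurent polynomial $Q$, with $O((N/W)^k)$ terms, such that
$$Q(\gamma^{(n'-n)/e})=0\quad\text{for all exceptional }n'\text{ with }|n'-n|\le c'W.$$
By Lemma \ref{zeros}(b), there are $O((N/W)^kW^{r-1})$ such $n'$.

The points with $W\le w(n)<2W$ lie within $O(W)$ of finitely many fixed hyperplanes. They are covered by $O((N/W)^{r-1})$ cubes of side $c'W$. So $O(N^{r-1}(N/W)^k)$ of them are exceptional. Also, only $O(N^{r-1}W_0)$ points have $w(n)<W_0$. Summing over $W=2^jW_0$ gives
$$O\bigl(N^{r-1}W_0+N^{r-1}(N/W_0)^k\bigr)=O(N^{r-1/(k+1)}).$$
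This completes the proof of Theorem \ref{t1}. \qed

\subsection{Proof of Theorem \ref{t2}.}
Here $k=r$. Write $a_i=\pm b_i^{e_i}$, where $b_i>1$ is rational and not a perfect power. Fix the parities of the $n_i$ and substitute $\pm t_i^{e_i}$ for $t_i$ in $P$. This preserves admissibility. We may therefore assume that
\begin{equation}\label{normal}
\text{all }a_i>1,\text{ and any two }a_i\text{ are equal or multiplicatively independent.}
\end{equation}
Pairwise coprime integers remain so under this reduction.

For $m\in\Z^r$ and a place $v$, put
$$\lambda_{m,v}(n)=\sum_im_in_i\log|a_i|_v=\log|(a^n)^m|_v .$$
This linear form depends only on the place of $\Q$ below $v$.

\subsubsection{Cancellation is rare.}

\begin{lemma}\label{cancel}
Let $Q\in K[t^{\pm1}]$ be non-zero, with set of exponents $\mathcal M$, and let $v$ be a place of $K$. For all but $O(N^{r-1})$ of the $n\in\Z^r$ with $|n|\le N$, we have $Q(a^n)\ne0$ and
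$$\log|Q(a^n)|_v=\max_{m\in\mathcal M}\lambda_{m,v}(n)+O(\log N).$$
\end{lemma}

\begin{proof}
The upper bound always holds. For the lower bound, note that for a fixed rational number $\alpha>1$ we have $|\alpha^j-1|_v\gg1/|j|$ for all integers $j\ne0$. This is clear if $|\alpha|_v\neq1$. Otherwise $v$ is finite, and it follows from the lifting-the-exponent formula.

Let $\epsilon=c_0/N$ with $c_0>0$ small, and let $\beta\in\C_v^\times$. If
$$|\alpha^j-\beta|_v<\epsilon\max(|\alpha^j|_v,|\beta|_v),$$
then $|\alpha^j/\beta-1|_v\le2\epsilon$. Two such integers $j\ne j'$ would give $|\alpha^{j-j'}-1|_v\le8\epsilon$. So there is at most one in $[-N,N]$.

Now let $q(T)=\sum q_iT^i$ be a non-zero Laurent polynomial over $\C_v$, with $g$ non-zero roots counted with multiplicity. Factoring $q$, we deduce that
$$|q(\alpha^j)|_v\ge(\epsilon/2)^g\max_i|q_i\alpha^{ij}|_v$$
for all but $g$ integers $j\in[-N,N]$. This proves the lemma for $r=1$. In general, expand $Q$ in the last variable, apply the induction hypothesis to each non-zero coefficient, and then apply the last inequality with $\alpha=a_r$.
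\end{proof}

\subsubsection{The induction.}
We prove the theorem by induction on $r$, for all $K$ at once, and we take $P$ irreducible. For $r=1$, the first assertion follows from Corollary C. The second follows from Siegel's theorem, as in \cite{De92}. Indeed, suppose that the curve $P=0$ has infinitely many $S$-integral points. Then it is geometrically irreducible, and its normalization, which is finite over $\Gm$, is isomorphic to $\Gm$ over $\Kb$. The function $t_1$ is then a monomial in a coordinate, so $P$ has a root in $\Omega$, a contradiction.

From now on $r\ge2$. A \emph{direction} is a primitive vector $u\in\Z^r$ such that all the $a_i$ with $u_i\ne0$ have the same value $\alpha_u$. Set
$$P_{n,u}(T,Y)=P(a_1^{n_1}T^{u_1},\dots,a_r^{n_r}T^{u_r},Y),\quad\text{so that}\quad P_{n,u}(\alpha_u^j,Y)=P(a^{n+ju},Y).$$
Make a unimodular monomial change of the variables $t_i$ with $a_i=\alpha_u$, followed by a permutation of all the variables, so that $u$ becomes $\varepsilon_1$. This preserves the form of the problem and changes $N$ by a bounded factor.

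Suppose that case (ii) of Lemma \ref{slice} holds in these coordinates. Then the theorem follows from Lemma \ref{zeros}(a) and the induction hypothesis for $P'$ over $K(\mu_e,\alpha_u^{1/e})$, since the first exponent has $O(N)$ values. Only finitely many directions will be used below. We may thus assume that case (i) holds for each of them. By Lemma \ref{zeros}(a),
\begin{equation}\label{adm}
P_{n,u}\text{ is admissible for all but }O(N^{r-1})\text{ of the }n\text{ with }|n|\le N .
\end{equation}
We now enlarge $K$ so that it contains an $e$-th root of each $a_i$.

\subsubsection{Counting in a cube.}
A \emph{chart} is a pair $(u,v)$ consisting of a direction and a place with $|\alpha_u|_v\ne1$. Let $\mathcal E_u=\{m\in\mathcal E:\langle m,u\rangle\ne0\}$. For $m\in\mathcal E_u$ the form $\lambda_{m,v}$ is non-zero, because $\lambda_{m,v}(u)=\langle m,u\rangle\log|\alpha_u|_v$. The kernels of these forms are the \emph{walls} of the chart. Put
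$$w_{u,v}(n)=\min_{m\in\mathcal E_u}|\lambda_{m,v}(n)|.$$

\begin{lemma}\label{cube}
Let $(u,v)$ be a chart for which \eqref{adm} holds, and fix $c_1>0$. There is a set of $O(N^{r-1})$ points outside which the following is true. For $\sqrt N\le W\ll N$, every cube of side $W$ contains $O(NW^{r-2})$ exceptional points $n$ with $|n|\le N$ and $w_{u,v}(n)\ge c_1W$.
\end{lemma}

\begin{proof}
We may assume $N$ large. The discriminant of $P_{n,u}$ is
$$\sum_\nu\Delta_\nu(a^n)T^\nu,\qquad\text{where}\quad\Delta_\nu=\sum_{\langle m,u\rangle=\nu}\delta_mt^m .$$
Discard the $n$ excluded by \eqref{adm}, and those excluded by Lemma \ref{cancel} for some non-zero $\Delta_\nu$. For each remaining $n$ and each such $\nu$, there is an exponent $m_\nu$ of $\Delta_\nu$ with
$$\log|\Delta_\nu(a^n)|_v=\lambda_{m_\nu,v}(n)+O(\log N).$$
For $\nu\ne\nu'$ we have $m_\nu-m_{\nu'}\in\mathcal E_u$. So if $w_{u,v}(n)\ge c_1W$, these logarithms differ pairwise by at least $c_1W/2$.

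By $(*)$, the one-variable case of Theorem C applies to $P_{n,u}$ at $v$, with $w\asymp W$ and $H\asymp N$. We use it at the points $\alpha_u^{j/e}$. For a constant $c'>0$, it shows that $n+ju$ is exceptional for only $O(N/W)$ integers $j$ with $|j|\le c'W$.

A cube of side $W$ meets $O(W^{r-1})$ of the lines $n+\Z u$. On each line it is covered by $O(1)$ segments on which $j$ varies by at most $c'W$. A segment that contains one of the points to be counted contains only $O(N/W)$ of them.
\end{proof}

\subsubsection{Pairwise coprime integers.}
Choose a prime $p_i\mid a_i$ and a place $v_i$ above it. In the chart $(\varepsilon_i,v_i)$ we have $\lambda_{m,v_i}(n)=m_in_i\log|a_i|_{v_i}$, and so $w_{\varepsilon_i,v_i}(n)\gg|n_i|$. Lemma \ref{cube} with $W=N$ now gives $O(N^{r-1})$ exceptional points with $N/2<|n|\le N$. Since $r\ge2$, summing over $N,N/2,N/4,\dots$ proves the second assertion.

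\subsubsection{The general case.}

\begin{lemma}\label{charts}
There is a finite set of charts such that no hyperplane is a wall of all of them.
\end{lemma}

\begin{proof}
Start with a chart $(\varepsilon_1,v)$, where $v$ is finite and $|a_1|_v\ne1$. Its walls are rational hyperplanes. Let $\mathcal H=\{n:\langle q,n\rangle=0\}$, with $q\in\Z^r$, be one of them. It is enough to find a direction $u$ such that $\mathcal H$ is not a wall of $(u,\infty)$, where $\infty$ is an archimedean place.

If $\mathcal H$ is not the kernel of any $\lambda_{m,\infty}$ with $m\in\mathcal E$, take $u=\varepsilon_1$. Otherwise, for every $m\in\mathcal E$ with $\ker\lambda_{m,\infty}=\mathcal H$, the vector $(m_i\log a_i)_i$ is proportional to $q$. By \eqref{normal}, the $a_i$ with $q_i\ne0$ are then all equal. Hence every such $m$ is proportional to $q$.

Any direction $u$ with $\langle q,u\rangle=0$ will now do, because none of these $m$ lies in $\mathcal E_u$. If some $q_i=0$, take $u=\varepsilon_i$. If not, all the $a_i$ are equal, and any primitive vector orthogonal to $q$ is a direction.
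\end{proof}

Fix such a set of charts. Choose one wall in each chart, in all possible ways, and let $Z$ be the union of the resulting intersections. By Lemma \ref{charts}, $Z$ is a finite union of linear subspaces of codimension at least $2$. For each choice of walls, the largest absolute value of the defining forms is a norm on the quotient of $\R^r$ by their intersection. Hence, for a constant $c_1>0$,
$$\max_{(u,v)}w_{u,v}(n)\ge c_1\operatorname{dist}(n,Z).$$

The number of $n\in\Z^r$ with $|n|\le N$ and $\operatorname{dist}(n,Z)<\sqrt N$ is $O(N^{r-2}(\sqrt N)^2)=O(N^{r-1})$. Let $W=2^j\sqrt N\ll N$, with $j\ge0$. The points with $|n|\le N$ and $W\le\operatorname{dist}(n,Z)<2W$ are covered by $O((N/W)^{r-2})$ cubes of side $W$. Each of these points satisfies $w_{u,v}(n)\ge c_1W$ in one of our charts. Outside the sets discarded in Lemma \ref{cube}, the number of exceptional ones is therefore
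$$O\bigl((N/W)^{r-2}\cdot NW^{r-2}\bigr)=O(N^{r-1}).$$
There are $O(\log N)$ values of $W$. This proves Theorem \ref{t2}. \qed

\end{document}
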